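\documentclass[a4paper,12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\gG}{\mathcal{G}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\qQ}{\mathcal{Q}}
\newcommand{\xX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\scal}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Global solutions to the stochastic defocusing mass-critical nonlinear Schr\"odinger equation with a noise of infinite mass}
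\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove global well-posedness of the defocusing mass-critical nonlinear Schr\"odinger equation on $\RR$ and $\RR^2$ with an additive noise that lies below the critical space $L^2$. The solution then has infinite mass at every positive time. The result covers localised noises that are white in time and logarithmically correlated in space, and somewhat rougher ones. Neither the noise nor the $H^{1/2}$ initial datum has to be small. The main point of the proof is that the high frequency waves produced by the noise are too thinly spread in phase space to be absorbed by the rest of the solution.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The mass-critical equation with a rough noise}

This article concerns the equation
\begin{equation}\label{eq:snls}
i\partial_t u+\Delta u=|u|^{4/d}u+\dot W,\qquad u(0)=u_0,\qquad x\in\RR^d,\quad d\in\{1,2\},
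\end{equation}
where $\dot W$ is a Gaussian noise, white in time. The nonlinearity is quintic on the line and cubic on the plane, and in both cases the scaling critical space is $L^2$.

For $W=0$, Dodson \cite{Dod1,Dod2} proved that all $L^2$ data give global solutions, with Strichartz norms bounded by a function of the mass. The global theory of the stochastic equation has been built on this theorem. For a conservative multiplicative noise, Fan and Xu \cite{FX21} constructed the solution on the line, starting from the subcritical theory of de Bouard and Debussche \cite{BD}. In \cite{FX19} they showed that truncated and subcritical approximations converge to it in whichever order the limits are taken. Zhang \cite{Zhang} treated all dimensions. For additive noise, Oh and Okamoto \cite{OO} proved global well-posedness when $W$ takes values in $L^2$.

All these works first bound the mass, by conservation or by It\^o's formula, and then apply Dodson's theorem on a random number of time intervals. We ask what happens when the mass is infinite. Let $\hH^\alpha$ be the weighted Sobolev space with norm
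\[
\|f\|_{\hH^\alpha}=\|\scal{x}^2\scal{D}^\alpha f\|_{L^2(\RR^d)},\qquad D=-i\nabla .
\]

\begin{assumption}\label{as:noise}
We have $W=\Phi\tilde W$. Here $\tilde W=\sum_j B_je_j$, where $\{B_j\}$ are independent real Brownian motions and $\{e_j\}$ is an orthonormal basis of $L^2(\RR^d)$ viewed as a real Hilbert space. The operator $\Phi:L^2\to\hH^\alpha$ is real-linear and bounded, with norm $\|\Phi\|$.
\end{assumption}

The model case is $\Phi=\phi(x)\scal{D}^{-\alpha}$ with a Schwartz function $\phi\neq0$. This operator is Hilbert--Schmidt on $L^2$ exactly when $\alpha>d/2$, and that is the range covered by \cite{OO}. At $\alpha=d/2$ the noise is logarithmically correlated in space. On the plane, these are the correlations of the Gaussian free field.

Set $p=1+4/d$ and $\nN(u)=|u|^{p-1}u$. We understand \eqref{eq:snls} in the mild form
\begin{equation}\label{eq:duhamel}
\begin{split}
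u(t)&=e^{it\Delta}u_0-i\int_0^te^{i(t-r)\Delta}\nN(u(r))\dd r+z(t),\\
z(t)&=-i\int_0^te^{i(t-r)\Delta}\dd W_r .
\end{split}
\end{equation}
For an interval $I$, we use the spaces
\[
\xX_1(I)=L_t^\infty L_x^2(I),\qquad \xX_2(I)=L_t^pL_x^{2p}(I),\qquad \xX(I)=\xX_1(I)\cap\xX_2(I).
\]
If $\Phi$ is not Hilbert--Schmidt on $L^2$, the Gaussian zero-one law and Fernique's theorem show that $z(t)\notin L^2$ almost surely for each $t>0$. However, $z$ still belongs to $\xX_2$ when $\alpha$ is not too far below $d/2$. One can then solve for $v=u-z$ in $\xX$ up to a maximal time $T^*>0$, see Lemma~\ref{le:local}. This expansion goes back to \cite{Bou96,DPD}, and was used for the local theory of Schr\"odinger equations with rough additive noise in \cite{OPW}. The question is whether $T^*=+\infty$.

\subsection{Main result and key ingredient}

\begin{thm}\label{th:main}
Let $d\in\{1,2\}$ and $u_0\in H^{1/2}(\RR^d)$, and let Assumption~\ref{as:noise} hold with
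\[
\alpha>\frac d2-\frac1{50}.
\]
Then \eqref{eq:duhamel} has an adapted solution $u$ on $[0,+\infty)$, unique among those whose paths lie in $\xX_2(0,T)$ for all $T$. Almost surely $u-z\in C([0,+\infty),L^2)$, and for all $T>0$ and $1\le\rho<\infty$,
\begin{equation}\label{eq:main_bound}
\|u-z\|_{L_\omega^\rho\xX(0,T)}\le C\big(1+\|u_0\|_{H^{1/2}}\big)^{100},
\end{equation}
where $C$ depends only on $\rho$, $T$, $\alpha$ and an upper bound for $\|\Phi\|$. Moreover, if $\|\Phi^{(n)}-\Phi\|\to0$ and $u_0^{(n)}\to u_0$ in $H^{1/2}$, then the corresponding solutions satisfy
\begin{equation}\label{eq:main_conv}
\|u^{(n)}-u\|_{L_\omega^\rho\xX_2(0,T)}+\big\|(u^{(n)}-z^{(n)})-(u-z)\big\|_{L_\omega^\rho\xX(0,T)}\to0 .
\end{equation}
\end{thm}

Spatial mollifications of $\Phi$ converge in the required sense once $\alpha$ is lowered slightly. Thus $u$ is the limit of the finite mass solutions of \cite{OO}. The limit does not depend on the mollifier, and no renormalisation is needed.

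To our knowledge, this is the first global result for \eqref{eq:snls} with a noise outside $L^2$. Global solutions of infinite mass are known for certain random initial data, through Gibbs measures and the lens transform \cite{BTT,Deng}. No such measure is available here. For energy-critical equations with random data, one controls the energy of the remainder and then applies the deterministic theory, see for instance \cite{KMV}. The analogous identity here is
\[
\frac{\mathrm d}{\mathrm dt}\|v\|_{L^2}^2=-2\operatorname{Im}\int\nN(v+z)\bar z\dd x .
\]
Its right hand side has degree $p\ge3$ in $v$, and estimating it by Dodson's theorem gives a superlinear inequality that does not exclude blow-up. We prove the following a priori bound by a different route, which does not use that theorem.

\begin{prop}\label{pr:key}
In the setting of Theorem~\ref{th:main}, for all $T,A>0$ there is a constant $C$, depending only on $T$, $A$, $\alpha$ and an upper bound for $\|\Phi\|$, such that
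\[
\PP\big(T^*>T\ \text{ and }\ \|v\|_{\xX(0,T)}\le K\big)\ge1-CK^{-A}
\]
for every dyadic $K\ge1$ with $\|u_0\|_{H^{1/2}}\le K^{1/100}$.
\end{prop}

We describe the proof, ignoring small powers of $K$. The frequencies of $z$ below $K$ are added to the frequencies of $v$ below $K^2$. It\^o's formula suggests that the sum $w$ has mass $O(1)$ and energy $O(K^2)$. The interaction Morawetz inequality then splits $[0,T]$ into only $K^{2/3}$ intervals on which $w$ behaves like a free wave. What has to be shown is that the remaining part of $z$, which has infinite mass, transfers little mass and energy to $w$ over all these intervals.

By local smoothing, the part $z_k$ of $z$ at frequency $k$ has amplitude $k^{-1/2}$. On the plane, this and a bilinear estimate are enough. On the line, the amplitude gives a forcing of size $k^{-1/2}K^{-1/6}$ per interval, and the total just fails to be small at $k\sim K$. We use instead that the part of $z_k$ in any frequency window of length $L$ has amplitude $L^{1/2}k^{-1}$. Lemma~\ref{le:five} turns this into a forcing of size $k^{-1}$ per interval.

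The scheme has several sources. The frequency splitting follows the high-low method \cite{Bou98} and its probabilistic form \cite{CO}. Combining an almost conserved energy with an interaction Morawetz inequality is due to \cite{CKSTT}, and was done for the deterministic version of \eqref{eq:snls} in \cite{CGT07,DPST}. Almost conservation laws for stochastic equations appear in \cite{CLO}, at subcritical regularity, and in \cite{GKOT} for waves. Lemma~\ref{le:five} is in the spirit of the refined Strichartz inequalities of \cite{Bou98,CK}.

\begin{rmk}
The number $1/50$ is not optimised. The local theory below works for $\alpha>1/10$ if $d=1$ and $\alpha>2/3$ if $d=2$. We do not obtain global solutions in that whole range, nor for initial data that are only in $L^2$.
\end{rmk}

\subsection{Structure of the article}

Section~\ref{sec:pre} collects the Strichartz estimates, the bounds on $z$, the local theory and the Morawetz inequality. In Section~\ref{sec:overview}, we decompose the solution and reduce Proposition~\ref{pr:key} to Proposition~\ref{pr:tech}, a pathwise statement on one short interval. That statement is proved in Section~\ref{sec:tech}. Theorem~\ref{th:main} is deduced in Section~\ref{sec:thm}.

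\subsection{Notations}

We fix $T>0$ and put $s=d/2-\alpha$. Lowering $\alpha$ if necessary, we assume $0<s<0.02$. Implicit constants may depend on $T$, $\alpha$, an upper bound for $\|\Phi\|$ and the exponents in the statement at hand, but never on $K$ or $u_0$. Those in Section~\ref{sec:tech} are absolute.

The letters $k,K,L,N,\lambda,\mu$ denote powers of $2$. The spectrum of a function is the support of its spatial Fourier transform. We write $P_{\le\lambda}$ and $P_{>\lambda}$ for the sharp projections onto $|\xi|\le\lambda$ and $|\xi|>\lambda$. We fix a smooth radial $\chi:\RR^d\to[0,1]$ equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$, and set
\[
z_k=\big(\chi(D/k)-\chi(2D/k)\big)z .
\]
Its spectrum lies in $k/2\le|\xi|\le2k$. Finally, $\scal{f,g}=\int f\bar g$, $\|\cdot\|_r$ is the norm of $L^r(\RR^d)$, and $\nN'(w)g$ is the real derivative of $\nN$ at $w$ in the direction $g$.

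\section{Preliminaries on Strichartz estimates and the stochastic convolution}\label{sec:pre}

\subsection{Linear and bilinear estimates}

An atom on $I$ is a function $\sum_j\mathbf 1_{[t_{j-1},t_j)}(t)e^{it\Delta}f_j$, where $\{t_j\}$ is a finite partition of $I$ and $\sum_j\|f_j\|_2^2\le1$. The norm $\|f\|_{U^2(I)}$ is the infimum of $\sum|c_n|$ over all ways of writing $f=\sum c_na_n$ with atoms $a_n$. A Fourier multiplier with symbol bounded by $1$ is a contraction on $U^2$. For sets $Q_n$ of bounded overlap,
\begin{equation}\label{eq:orth}
\sum_n\|\mathbf 1_{Q_n}(D)f\|_{U^2}^2\lesssim\|f\|_{U^2}^2 .
\end{equation}
This is immediate for atoms and follows in general from Minkowski's inequality.

\begin{prop}\label{pr:strichartz}
The following estimates hold on any interval $I=[t_0,t_1]$.
\begin{enumerate}
\item If $2/q+d/r=d/2$ and $2\le r<\infty$, then
\begin{equation}\label{eq:strichartz}
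\|f\|_{L_t^qL_x^r}\lesssim\|f\|_{U^2}\lesssim\|f(t_0)\|_2+\|(i\partial_t+\Delta)f\|_{L_t^1L_x^2}.
\end{equation}
\item If $f$ has spectrum in $|\xi|\le\lambda$ and $g$ has spectrum in $|\xi|\ge\mu\ge4\lambda$, then
\begin{equation}\label{eq:bilinear}
\|fg\|_{L_{t,x}^2}\lesssim\lambda^{(d-1)/2}\mu^{-1/2}\|f\|_{U^2}\|g\|_{U^2}.
\end{equation}
\item If $d=1$, then
\begin{equation}\label{eq:OT}
\big\||D|^{1/2}(f\bar g)\big\|_{L_{t,x}^2}\lesssim\|f\|_{U^2}\|g\|_{U^2}.
\end{equation}
\end{enumerate}
\end{prop}

For free waves, these are the Strichartz estimates and the bilinear estimates of Bourgain \cite{Bou98} and Ozawa--Tsutsumi \cite{OT}. See \cite[Section~2]{HHK} for their transfer to $U^2$ and for the second inequality in \eqref{eq:strichartz}. We also need the local smoothing estimate of \cite{CS}, in its standard weighted form
\begin{equation}\label{eq:smoothing}
\int_\RR\big\|\scal{x}^{-1}|D|^{1/2}e^{it\Delta}f\big\|_2^2\dd t\lesssim\|f\|_2^2 .
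\end{equation}

\subsection{The stochastic convolution}

For a bounded symbol $m$ with compact support, let $[m]=\|\scal{\xi}^{-\alpha}m\|_{L^2}$.

\begin{lem}\label{le:gauss}
Let $1\le\rho<\infty$, $0<\gamma<1/2$ and $\eps>0$. Then
\begin{gather}
\|m(D)\Phi\|_{\HS}^2+\sup_x\sum_j|m(D)\Phi e_j(x)|^2\lesssim[m]^2,\label{eq:HS}\\
\|e^{-it\Delta}m(D)z\|_{L_\omega^\rho C^\gamma([0,T],L^2)}\lesssim[m].\label{eq:holder}
\end{gather}
If $m$ is supported in $k/2\le|\xi|\le2k$ with $k\ge2$, then also
\begin{equation}\label{eq:sup}
\|m(D)z\|_{L_\omega^\rho L^\infty([0,T]\times\RR^d)}\lesssim k^{\eps-1/2}[m].
\end{equation}
\end{lem}

\begin{proof}
Write $\Phi=\scal{D}^{-\alpha}\scal{x}^{-2}\Psi$ with $\Psi$ bounded on $L^2$. Let $\Gamma_x=\Gamma(\cdot-x)$ be defined by $m(D)\scal{D}^{-\alpha}f(x)=\scal{f,\Gamma_x}$, so that $\|\Gamma\|_2\lesssim[m]$. By Bessel's inequality,
\begin{equation}\label{eq:bessel}
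\sum_j|e^{ir\Delta}m(D)\Phi e_j(x)|^2\lesssim\big\|\scal{\cdot}^{-2}e^{-ir\Delta}\Gamma_x\big\|_2^2 .
\end{equation}
At $r=0$, both the supremum and the integral in $x$ of the right hand side are $O([m]^2)$. This proves \eqref{eq:HS}.

Let $Z=m(D)z$ and $\beta(t)=e^{-it\Delta}Z(t)$. Then $\beta$ is Gaussian, $\beta(0)=0$, and $\EE\|\beta(t)-\beta(t')\|_2^2=|t-t'|\,\|m(D)\Phi\|_{\HS}^2$. Kolmogorov's criterion gives \eqref{eq:holder}.

For \eqref{eq:sup} we may take $\rho$ large. Put $\sigma=k^{-1/2}[m]$. The It\^o isometry, \eqref{eq:bessel} and \eqref{eq:smoothing} give $\EE|Z(t,x)|^2\lesssim\sigma^2$, while \eqref{eq:HS} gives $\int\EE|Z(t,x)|^2\dd x\lesssim k\sigma^2$. Since $Z$ is Gaussian, Bernstein's inequality yields
\[
\EE\|Z(t)\|_\infty^\rho\lesssim k^d\,\EE\|Z(t)\|_\rho^\rho\lesssim k^3\sigma^\rho .
\]
We sum this over a time grid of mesh $k^{-6}$. If $|t-t'|\le k^{-6}$, then
\[
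\|Z(t)-Z(t')\|_\infty\lesssim k^{d/2}\big(k^2|t-t'|+|t-t'|^{1/3}\big)\|\beta\|_{C^{1/3}}\lesssim k^{-1}\|\beta\|_{C^{1/3}} .
\]
Together with \eqref{eq:holder}, this bounds the left hand side of \eqref{eq:sup} by $Ck^{9/\rho}\sigma$.
\end{proof}

In particular, all moments of $z_k$ are $O(k^s)$ in $L_t^\infty L_x^2$ and $O(k^{s+\eps-1/2})$ in $L_{t,x}^\infty$. By interpolation they are $O(k^{s+\eps-1/2+1/(2p)})$ in $L_t^\infty L_x^{2p}$, which is summable in $k$. The piece $\chi(D)z$ is controlled by \eqref{eq:holder} and Bernstein's inequality. As $z$ is linear in $\Phi$, we obtain
\begin{equation}\label{eq:z_X2}
\|z\|_{L_\omega^\rho\xX_2(0,T)}\le C(\rho,T,\alpha)\|\Phi\|.
\end{equation}

\subsection{Local theory}

\begin{lem}\label{le:local}
Let $u_0\in L^2$, and let $z$ belong to $\xX_2$ on bounded intervals. The equation
\[
v(t)=e^{it\Delta}u_0-i\int_0^te^{i(t-r)\Delta}\nN(v+z)(r)\dd r
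\]
has a unique maximal solution $v\in C([0,T^*),L^2)$ that lies in $\xX_2$ on compact subintervals. If $T^*<\infty$, then $\|v\|_{\xX_2(0,T^*)}=\infty$. For each $t$, the set of pairs $(u_0,z)\in L^2\times\xX_2(0,t)$ with $T^*>t$ is open, and on this set $v\in\xX(0,t)$ depends continuously on $(u_0,z)$.
\end{lem}

\begin{proof}
H\"older's inequality gives
\begin{equation}\label{eq:lip}
\|\nN(f)-\nN(g)\|_{L_t^1L_x^2}\lesssim\big(\|f\|_{\xX_2}+\|g\|_{\xX_2}\big)^{p-1}\|f-g\|_{\xX_2}.
\end{equation}
By \eqref{eq:strichartz}, the Duhamel map is therefore a contraction on a small ball of $\xX_2(t_0,t_1)$ whenever $e^{i(t-t_0)\Delta}v(t_0)$ and $z$ are small in that space. If $T^*$ and $\|v\|_{\xX_2(0,T^*)}$ are finite, then $\nN(v+z)\in L_t^1L_x^2$, so $v$ has a limit at $T^*$ and can be continued. Uniqueness and continuous dependence follow from \eqref{eq:lip}, applied successively on finitely many intervals where $v$ and $z$ are small in $\xX_2$.
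\end{proof}

It follows that, for the stochastic convolution $z$, the time $T^*$ is a stopping time and $v$ is adapted.

\subsection{Energy and the interaction Morawetz functional}

For $w\in L^2$ with compact spectrum, define $M(w)=\|w\|_2^2$ and
\begin{align*}
E(w)&=\frac12\|\nabla w\|_2^2+\frac1{p+1}\|w\|_{p+1}^{p+1},\\
\mM(w)&=\iint\frac{x-x'}{|x-x'|}\cdot\operatorname{Im}(\bar w\nabla w)(x)\,|w(x')|^2\dd x\dd x' .
\end{align*}
If $d=1$, then $\|w\|_\infty^4\lesssim\|w\|_6^3\|\nabla w\|_2\lesssim E(w)$. If $d=2$, then $\||w|^3\|_2\lesssim\|\nabla|w|^3\|_1\lesssim\|w\|_4^2\|\nabla w\|_2$. In both cases it follows that
\begin{equation}\label{eq:GN}
\|\nN(w)\|_2\lesssim E(w),\qquad\big\||w|^{p-1}\big\|_2\lesssim1+E(w)^{3/4}.
\end{equation}
Let $\qQ(w)=\mM'(w)[i\Delta w-i\nN(w)]$ be the derivative of $\mM$ along the deterministic equation. The first assertion below is the interaction Morawetz inequality of \cite{CGT09,PV}. We recall the proof from \cite{PV}, since we need the statement at a fixed time.

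\begin{lem}\label{le:morawetz}
We have $\qQ(w)\ge0$ and
\begin{equation}\label{eq:morawetz}
\|w\|_{2p}^{3p/2}\lesssim\|w\|_2^{(d-1)/2}\qQ(w).
\end{equation}
Moreover,
\begin{equation}\label{eq:M_bounds}
\begin{gathered}
|\mM(w)|\lesssim\|w\|_2^3\|\nabla w\|_2,\qquad|\mM'(w)[f]|\lesssim\|w\|_2^2\|\nabla w\|_2\|f\|_2,\\
|\mM''(w)[f,f]|\lesssim\|w\|_2^2\|f\|_2\|\nabla f\|_2+\|w\|_2\|\nabla w\|_2\|f\|_2^2 .
\end{gathered}
\end{equation}
\end{lem}

\begin{proof}
For a unit vector $\theta$, let $Rf(r)$ be the integral of $f$ over $\{\theta\cdot x=r\}$. If $d=1$, this means $f(\theta r)$. Put
\[
n=R|w|^2,\qquad j=2R\operatorname{Im}(\bar w\partial_\theta w),\qquad\Pi=4R|\partial_\theta w|^2-n_{rr}+\tfrac{2(p-1)}{p+1}R|w|^{p+1}.
\]
Along the deterministic equation, $n_t+j_r=0$ and $j_t+\Pi_r=0$. By Cauchy--Schwarz, $j^2\le4nR|\partial_\theta w|^2$. Hence
\[
\partial_t\iint\operatorname{sgn}(r-r')j(r)n(r')\dd r\dd r'=2\int(n\Pi-j^2)\dd r\gtrsim\int\big(n_r^2+nR|w|^{p+1}\big)\dd r .
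\]
The average over $\theta$ of the double integral is a positive multiple of $\mM(w)$.

If $d=1$, this gives $\qQ\gtrsim\int(n_r^2+n^4)\gtrsim\|w\|_\infty^6+\|w\|_8^8$, and we use $\|w\|_{10}^5\le\|w\|_\infty\|w\|_8^4$. If $d=2$, Plancherel's theorem in polar coordinates and Sobolev's inequality give $\qQ\gtrsim\||D|^{1/2}|w|^2\|_2^2\gtrsim\|w\|_8^4$, and we use $\|w\|_6^{9/2}\le\|w\|_8^4\|w\|_2^{1/2}$. This proves \eqref{eq:morawetz}.

The bounds \eqref{eq:M_bounds} follow from Cauchy--Schwarz, except for the term of $\mM'(w)[f]$ that contains $\nabla f$. There we integrate by parts, and note that the divergence of $\frac x{|x|}*|w|^2$ is bounded by $\|\nabla|w|^2\|_1\le2\|w\|_2\|\nabla w\|_2$.
\end{proof}

\section{Overview for the proof of Proposition~\ref{pr:key}}\label{sec:overview}

It is enough to consider large $K$, because $C$ can be increased to cover the other values.

\subsection{Decomposition of the solution}

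Let $N=K^2$. We write $u=w+h+y$, where
\[
\ell=\chi(D/K)z,\qquad w=P_{\le N}v+\ell,\qquad h=\sum_{k\ge2K}z_k,\qquad y=P_{>N}v .
\]
With $\Phi_K=\chi(D/K)\Phi$, we have on $[0,T^*)$
\begin{equation}\label{eq:system}
\mathrm dw=\big(i\Delta w-iP_{\le N}\nN(u)\big)\dd t-i\Phi_K\dd\tilde W,\qquad i\partial_ty+\Delta y=P_{>N}\nN(u).
\end{equation}

Brownian paths just fail to be in $U^2$, so we enlarge this space slightly. Define
\[
\|f\|_{S(I)}=\inf\big\{\|f_1\|_{U^2(I)}+K^{20}\|f_2\|_{\xX_1(I)}\big\},
\]
where the infimum is over $f=f_1+f_2$ such that $f_2$ has spectrum in $|\xi|\le2K$. We also set
\[
\|F\|_{S'(I)}=\sup_{\|\psi\|_{S(I)}\le1}\Big|\int_I\scal{F,\psi}\dd t\Big|\lesssim\|F\|_{L_t^1L_x^2(I)}.
\]
Multipliers with symbol bounded by $1$ are contractions for both norms. By Bernstein's inequality,
\begin{equation}\label{eq:negligible}
\|f_2\|_{L_t^\infty L_x^r}\lesssim K^{-19}\cdot K^{20}\|f_2\|_{\xX_1},\qquad2\le r\le\infty .
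\end{equation}
Hence $S(I)$ controls the Strichartz norms in \eqref{eq:strichartz} when $|I|\le1$.

For $d=1$ and $n\in\ZZ$, let $\Pi_{L,n}=\chi\big((D-nL)/(8L)\big)$. We denote by $\gG_K$ the event that the following bounds hold on $[0,T]$ for all $k\ge2K$:
\begin{gather}
\|\ell\|_S\le K^{0.02},\qquad\|z_k\|_{L_t^\infty L_x^2}\le k^{0.02},\qquad\|z_k\|_{L_{t,x}^\infty}\le k^{-0.48},\label{eq:good1}\\
\|\Pi_{L,n}z_k\|_{L_{t,x}^\infty}\le L^{1/2}k^{-0.98}\quad\text{for }1\le L\le k,\ n\in\ZZ\qquad(\text{only if }d=1).\label{eq:good2}
\end{gather}

\begin{lem}\label{le:good}
For every $A>0$, we have $\PP(\gG_K^c)\lesssim K^{-A}$.
\end{lem}

\begin{proof}
Let $\eps=(0.02-s)/100$. The symbol defining $z_k$ has $[m]\lesssim k^s$. The one defining $\Pi_{L,n}z_k$ has $[m]\lesssim L^{1/2}k^{s-1/2}$, and vanishes for all but $O(k)$ pairs $(L,n)$. The bounds on $z_k$ thus follow from Lemma~\ref{le:gauss}, Chebyshev's inequality with large $\rho$, and a union bound.

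Next let $\beta(t)=e^{-it\Delta}\ell(t)$ and $\gamma=1/2-\eps$. By \eqref{eq:holder}, $\|\beta\|_{C^\gamma}\le K^{s+\eps}$ outside an event of probability $O(K^{-A})$. Put $\beta_j(t)=\beta(2^{-j}\lfloor2^jt\rfloor)$ for $j\ge0$, and $\beta_{-1}=0$. The step function $\beta_j-\beta_{j-1}$ has $O(2^j)$ steps, each of size $O(2^{-j\gamma}K^{s+\eps})$. Therefore
\[
\|e^{it\Delta}(\beta_j-\beta_{j-1})\|_{U^2}\lesssim2^{j\eps}K^{s+\eps}.
\]
We sum over $j\le j_0$, where $2^{j_0}=K^{50}$. Since $\|\beta-\beta_{j_0}\|_{\xX_1}\le K^{-20}K^{s+\eps}$, we obtain $\|\ell\|_S\lesssim K^{s+51\eps}$, which suffices.
\end{proof}

\subsection{A pathwise statement on a short interval}

We will propagate the bounds
\begin{equation}\label{eq:boot}
M(w)\le K^{0.04},\qquad E(w)\le K^{2.04},\qquad\|y\|_2^2\le K^{-1.96}.
\end{equation}
The effect of $h$ and $y$ on $w$ is measured by
\[
G=\nN(u)-\nN(w).
\]

\begin{prop}\label{pr:tech}
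There is an absolute constant $\eta\in(0,1)$ such that the following holds on $\gG_K$ for large $K$. Let $I\subset[0,T]\cap[0,T^*)$ be a compact interval on which \eqref{eq:boot} holds, and suppose that
\begin{equation}\label{eq:interval}
|I|\le K^{-0.8},\qquad\|w\|_{\xX_2(I)}\le\eta .
\end{equation}
Then, with all norms taken over $I$,
\begin{gather}
\|w\|_S\lesssim K^{0.02},\qquad\|\nabla w\|_S+N\|y\|_S\lesssim K^{1.02},\label{eq:tech1}\\
\|G\|_{L_t^1L_x^2}+\|P_{>N}\nN(w)\|_{L_t^1L_x^2}\lesssim K^{-0.675},\qquad\int_I\|G\|_2\|\nN(w)\|_2\dd t\lesssim K^{1.06},\label{eq:tech2}\\
\|G\|_{S'}\lesssim K^{-0.84},\qquad\|\nabla P_{\le N}G\|_{S'}+N\|P_{>N}\nN(u)\|_{S'}\lesssim K^{0.18}.\label{eq:tech3}
\end{gather}
\end{prop}

\subsection{Proposition~\ref{pr:tech} implies Proposition~\ref{pr:key}}

Since $\|u_0\|_{H^{1/2}}\le K^{0.01}$ and $H^{1/2}\subset L^{p+1}$, we have
\begin{equation}\label{eq:initial}
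M(w(0))\le K^{0.02},\qquad E(w(0))\lesssim K^{2.02},\qquad\|y(0)\|_2^2\le K^{-1.98}.
\end{equation}
Let $\tau$ be the first time $t<T\wedge T^*$ at which equality occurs in one of the bounds \eqref{eq:boot} or in
\begin{equation}\label{eq:bootQ}
\int_0^t\qQ(w)\dd r\le K^{1.19},
\end{equation}
and let $\tau=T\wedge T^*$ if there is no such time. By \eqref{eq:morawetz} and H\"older's inequality in time,
\begin{equation}\label{eq:count}
\int_0^\tau\|\nN(w)\|_2\dd t=\|w\|_{\xX_2(0,\tau)}^p\lesssim\big(K^{0.01}K^{1.19}\big)^{2/3}=K^{0.8}.
\end{equation}
Thus for $t<\tau$, the interval $[0,t]$ splits into $O(K^{0.8})$ intervals satisfying \eqref{eq:interval}. On $\gG_K$, the bounds \eqref{eq:tech1} and \eqref{eq:good1} then give
\begin{equation}\label{eq:v_bound}
\|v\|_{\xX(0,\tau)}\lesssim K^{0.82}.
\end{equation}
By Lemma~\ref{le:local}, $\tau<T^*$ on $\gG_K$. It remains to show that $\tau=T$ with high probability.

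The process $w$ takes values in $P_{\le N}L^2$. On this Hilbert space $\Delta$ is bounded, and $M$, $E$, $\mM$ are continuous polynomials. We may therefore apply It\^o's formula to each of them. We estimate the three kinds of terms that appear.

\medskip\noindent\textit{Drift terms.} We work on $\gG_K$ and sum Proposition~\ref{pr:tech} over a partition of $[0,\tau]$ as above. The vector field $i\Delta w-iP_{\le N}\nN(w)$ preserves $M$ and $E$, so only $-iP_{\le N}G$ contributes to their drifts. For the mass,
\[
\Big|\int_0^\tau\scal{G,w}\dd t\Big|\lesssim K^{0.8}K^{-0.84}K^{0.02}=K^{-0.02}.
\]
For the energy,
\[
\Big|\int_0^\tau\scal{P_{\le N}G,-\Delta w+\nN(w)}\dd t\Big|\lesssim K^{0.8}\big(K^{0.18}K^{1.02}+K^{1.06}\big)\lesssim K^2 .
\]
For $\mM$, write $P_{\le N}\nN(u)=\nN(w)+P_{\le N}G-P_{>N}\nN(w)$. By \eqref{eq:M_bounds} and \eqref{eq:tech2}, the drift equals
\[
\int_0^\tau\qQ(w)\dd t+O\big(K^{0.8}K^{1.06}K^{-0.675}\big)=\int_0^\tau\qQ(w)\dd t+O(K^{1.185}).
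\]
The equation for $y$ contains no noise, and gives directly
\begin{equation}\label{eq:y_end}
\|y(\tau)\|_2^2-\|y(0)\|_2^2\lesssim K^{0.8}\cdot N^{-1}K^{0.18}\cdot N^{-1}K^{1.02}=K^{-2}.
\end{equation}

\medskip\noindent\textit{It\^o corrections.} By \eqref{eq:HS},
\[
\|\Phi_K\|_{\HS}^2+\sup_x\sum_j|\Phi_Ke_j(x)|^2\lesssim K^{2s},\qquad\|\nabla\Phi_K\|_{\HS}^2\lesssim K^{2+2s}.
\]
Also $\int|w|^{p-1}\dd x\lesssim K^{1.04}$ on $[0,\tau)$; for $d=1$ this uses $\|w\|_4^4\le\|w\|_2\|w\|_6^3$. With \eqref{eq:M_bounds}, the corrections for $M$, $E$ and $\mM$ are therefore $O(K^{2s})$, $O(K^{2+2s})$ and $O(K^{1.08})$.

\medskip\noindent\textit{Martingales.} We stop the three stochastic integrals at $\tau$. Since $\Phi$ is bounded on $L^2$, their quadratic variations are at most constant multiples of
\begin{gather*}
\int_0^\tau\|w\|_2^2\dd t\lesssim K^{0.04},\qquad\int_0^\tau\big(K^2\|\nabla w\|_2^2+\|\nN(w)\|_2^2\big)\dd t\lesssim K^{4.04},\\
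\int_0^\tau\|w\|_2^4\|\nabla w\|_2^2\dd t\lesssim K^{2.12},
\end{gather*}
respectively. The second bound uses \eqref{eq:GN} and \eqref{eq:count}. All three follow from the definition of $\tau$ and hold on the whole probability space. By the exponential martingale inequality, the martingales are bounded by $K^{0.03}$, $K^{2.03}$ and $K^{1.07}$ outside an event of probability at most $6\exp(-cK^{0.02})$.

\medskip
Consider a sample in $\gG_K$ and outside this last event. We combine the estimates above with \eqref{eq:initial} and \eqref{eq:y_end}, and note that $|\mM(w)|\lesssim K^{1.08}$ at times $0$ and $\tau$. This gives
\begin{align*}
M(w(\tau))&\lesssim K^{2s}+K^{0.03},& E(w(\tau))&\lesssim K^{2+2s}+K^{2.03},\\
\|y(\tau)\|_2^2&\lesssim K^{-1.98},&\int_0^\tau\qQ(w)\dd t&\lesssim K^{1.185}.
\end{align*}
Since $2s<0.04$, all inequalities in \eqref{eq:boot} and \eqref{eq:bootQ} are strict at time $\tau$ when $K$ is large. The four quantities are continuous in time, so $\tau=T<T^*$. Proposition~\ref{pr:key} now follows from \eqref{eq:v_bound} and Lemma~\ref{le:good}.\qed

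\section{Proof of Proposition~\ref{pr:tech}}\label{sec:tech}

All space-time norms in this section are taken over $I$.

\subsection{The key multilinear estimate on the line}

\begin{lem}\label{le:five}
Let $d=1$, $|I|\le1$, $k\ge2$ and $\zeta>0$. Suppose $g\in L_t^\infty L_x^2$ satisfies
\[
\|g\|_{L_{t,x}^\infty}\le\zeta k^{1/2},\qquad\|\Pi_{L,n}g\|_{L_{t,x}^\infty}\le\zeta L^{1/2}\quad\text{for }1\le L\le k,\ n\in\ZZ .
\]
Then
\begin{equation}\label{eq:five}
\Big|\int_I\int_\RR\psi_1\bar\psi_2\psi_3\bar\psi_4\psi_5\,\bar g\dd x\dd t\Big|\lesssim\zeta\log k\prod_{j=1}^5\|\psi_j\|_{U^2}.
\end{equation}
\end{lem}

\begin{proof}
Since $|I|\le1$, the $U^2$ norm controls $L_{t,x}^2$ and $L_{t,x}^6$, and hence $L_{t,x}^5$. By approximation we may assume that each $\psi_j$ has compact spectrum. Let $\xi_j$ be the frequency variable of $\psi_j$, and set
\[
m_L=\prod_{j=1}^4\chi\Big(\frac{\xi_j-\xi_{j+1}}L\Big).
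\]
We insert the identity
\[
1=m_1+\sum_{2\le L\le k}(m_L-m_{L/2})+(1-m_k)
\]
into the Fourier representation of the integral. It suffices to bound each of these $O(\log k)$ terms by $C\zeta\prod_j\|\psi_j\|_{U^2}$. We use two observations.

First, each factor $\chi((\xi_j-\xi_{j+1})/L)$ is an average of $e^{ix_0(\xi_j-\xi_{j+1})}$ against a measure in $x_0$ of bounded total variation. It therefore only translates $\psi_j$ and $\psi_{j+1}$ in space, which changes none of their norms.

Second, suppose a symbol is supported where $|\xi_j-\xi_{j+1}|\le2L$ for all $j$. Decompose $\psi_1$ into the pieces $\psi_{1,n}$ with spectrum in $[nL,(n+1)L)$. In the $n$-th term we have $|\xi_j-nL|\le9L$ for all $j$, and $|\xi_1-\xi_2+\xi_3-\xi_4+\xi_5-nL|\le5L$. So we may replace $g$ by $\Pi_{L,n}g$, and each $\psi_j$ with $j\ge2$ by its projection $\psi_{j,n}$ onto $|\xi-nL|\le9L$. By \eqref{eq:orth} and Cauchy--Schwarz,
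\begin{equation}\label{eq:windows}
\sum_n\prod_{j=1}^5\|\psi_{j,n}\|_{U^2}\lesssim\prod_{j=1}^5\|\psi_j\|_{U^2}.
\end{equation}

For the term $m_1$, we localise in this way, put $\Pi_{1,n}g$ in $L_{t,x}^\infty$ and put the other five factors in $L_{t,x}^5$.

Next, $m_L-m_{L/2}$ telescopes into four products. Each has three factors of the kind just described, at scale $L$ or $L/2$. Its fourth factor is a bounded function of one difference $\xi_j-\xi_{j+1}$, supported in $L/2\le|\xi_j-\xi_{j+1}|\le2L$. Exactly one of $\psi_j$ and $\psi_{j+1}$ is conjugated, so this factor acts as a Fourier multiplier on their product. We localise, and treat the first three factors as translations. By \eqref{eq:OT}, the filtered product then has $L_{t,x}^2$ norm at most $CL^{-1/2}\|\psi_{j,n}\|_{U^2}\|\psi_{j+1,n}\|_{U^2}$. We put the other three functions in $L_{t,x}^6$ and $\Pi_{L,n}g$ in $L_{t,x}^\infty$. The powers $L^{-1/2}$ and $L^{1/2}$ cancel, and \eqref{eq:windows} gives the required bound.

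Finally, $1-m_k$ telescopes into four products, each containing one factor $1-\chi((\xi_j-\xi_{j+1})/k)$. The same argument without localisation gives the factor $k^{-1/2}\|g\|_{L_{t,x}^\infty}\le\zeta$.
\end{proof}

\begin{rmk}\label{rmk:S}
The estimate \eqref{eq:five} remains true with $S$ in place of $U^2$ if $k\le K^{10}$. So does \eqref{eq:bilinear} if $|I|\le1$, $\lambda\ge1$ and $\mu\le K^{10}$. Indeed, decompose each function as in the definition of $S$. By H\"older's inequality and \eqref{eq:negligible}, any term containing a component $f_2$ gains $K^{-19}$. This outweighs the loss $k^{1/2}$ or $\mu^{1/2}$, which is at most $K^5$.
\end{rmk}

\subsection{Estimates in $L_t^1L_x^2$}

We split $G=G_1+G_2+G_3$, where
\[
G_1=\nN'(w)h,\qquad G_2=\nN(w+h)-\nN(w)-\nN'(w)h,\qquad G_3=\nN(u)-\nN(u-y).
\]
Let $\dD=\min(|D|,N)$. For each of the norms $L_t^1L_x^2$, $U^2$, $S$ and $S'$, the boundedness of Fourier multipliers gives
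\begin{equation}\label{eq:D}
\|\nabla P_{\le N}F\|+N\|P_{>N}F\|\lesssim\|\dD F\|\lesssim\min\big(\|\nabla F\|,N\|F\|\big).
\end{equation}

Put $H=\sum_{k\ge2K}|z_k|$. Interpolation in \eqref{eq:good1} gives $\|z_k\|_{L_t^\infty L_x^r}\le k^{-0.48+1/r}$ for $r\ge2$. Since $|I|\le K^{-0.8}$, we get in both dimensions
\begin{equation}\label{eq:H}
\begin{gathered}
\|H\|_{L_{t,x}^\infty}\lesssim K^{-0.48},\qquad\|H^{p-1}\|_{L_t^1L_x^2}\lesssim K^{-1.26},\\
\sum_{k\ge2K}\|z_k\|_{\xX_2}\lesssim K^{-0.5},\qquad\sum_{k>N/32}\|z_k\|_{\xX_2}\lesssim K^{-0.89}.
\end{gathered}
\end{equation}
For $d=1$ we have $\|w\|_8^4\le\|w\|_{10}^{15/4}\|w\|_2^{1/4}$ and $\|w\|_6^3\le\|w\|_{10}^{5/2}\|w\|_2^{1/2}$. For $d=2$ we have $\|w\|_4^2\le\|w\|_6^{3/2}\|w\|_2^{1/2}$. By \eqref{eq:boot}, \eqref{eq:interval} and H\"older's inequality in time, it follows in both dimensions that
\begin{equation}\label{eq:w_powers}
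\big\||w|^{p-1}\big\|_{L_t^1L_x^2}\lesssim K^{-0.195},\qquad\big\||w|^{p-2}\big\|_{L_t^1L_x^2}\lesssim K^{-0.39}.
\end{equation}
Let $Y=\|\nabla w\|_S+N\|y\|_S$. This is finite, because $\nN(u)\in L_t^1L_x^2$ and $\ell\in S$.

\begin{lem}\label{le:crude}
We have
\begin{align*}
\|G_1\|_{L_t^1L_x^2}&\lesssim K^{-0.675},&\|\dD G_1\|_{L_t^1L_x^2}&\lesssim K^{0.845}+K^{-0.5}Y,\\
\|G_2\|_{L_t^1L_x^2}&\lesssim K^{-1.35},&\|\dD G_2\|_{L_t^1L_x^2}&\lesssim K^{0.17}+K^{-1}Y .
\end{align*}
\end{lem}

\begin{proof}
Let $G_{1,k}=\nN'(w)z_k$. By \eqref{eq:good1}, \eqref{eq:w_powers} and Bernstein's inequality,
\begin{equation}\label{eq:G1k}
\begin{split}
\|G_{1,k}\|_{L_t^1L_x^2}&\lesssim k^{-0.48}K^{-0.195},\\
\|\nabla G_{1,k}\|_{L_t^1L_x^2}&\lesssim k^{0.52}K^{-0.195}+\|z_k\|_{\xX_2}Y .
\end{split}
\end{equation}
The last term arises when the derivative falls on $w$; there we put all factors in $\xX_2$. We now sum in $k$ by means of \eqref{eq:D}, using the second bound for $k\le N$ and the first for $k>N$. Since $N^{0.52}=K^{1.04}$, this proves the claims for $G_1$.

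For $G_2$, let $h_k=\sum_{2K\le k'\le k}z_{k'}$, with $h_K=0$. Then $G_2=\sum_{k\ge2K}G_{2,k}$, where
\[
G_{2,k}=\nN(w+h_k)-\nN(w+h_{k/2})-\nN'(w)z_k .
\]
This is a sum of monomials of degree $p$ in $w$, $z_k$, $h_{k/2}$ and their conjugates. Each monomial contains $z_k$ and at least one more factor $z_k$ or $h_{k/2}$. By \eqref{eq:H} and \eqref{eq:w_powers},
\[
\big\|H(|w|+H)^{p-2}\big\|_{L_t^1L_x^2}\lesssim K^{-0.87}.
\]
The gradients of $z_k$ and $h_{k/2}$ are $O(k^{0.52})$ in $L_{t,x}^\infty$. Hence
\begin{align*}
\|G_{2,k}\|_{L_t^1L_x^2}&\lesssim k^{-0.48}K^{-0.87},\\
\|\nabla G_{2,k}\|_{L_t^1L_x^2}&\lesssim k^{0.52}K^{-0.87}+K^{-0.5}\|z_k\|_{\xX_2}Y,
\end{align*}
and we sum in $k$ as before.
\end{proof}

\begin{proof}[Proof of \eqref{eq:tech1}]
Suppose first that $\|y\|_{\xX_2}\le\eta$. For large $K$ we also have $\|h\|_{\xX_2}\le\eta$. H\"older's inequality and \eqref{eq:lip} then give
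\begin{equation}\label{eq:absorb}
\|\nabla\nN(w)\|_{L_t^1L_x^2}+N\|G_3\|_{L_t^1L_x^2}\lesssim\eta^{p-1}Y .
\end{equation}
By \eqref{eq:good1} and \eqref{eq:boot}, both $\|\nabla\ell\|_S$ and $\sup_I\|\dD v\|_2$ are $O(K^{1.02})$. Applying \eqref{eq:strichartz} to $\dD v$ and using Lemma~\ref{le:crude}, we find
\[
Y\lesssim K^{1.02}+\big(\eta^{p-1}+K^{-0.5}\big)Y .
\]
We fix $\eta$ so small that the last term can be absorbed. Then $Y\lesssim K^{1.02}$, and in particular $\|y\|_{\xX_2}\lesssim K^{-0.98}$.

The hypotheses of the proposition pass to subintervals of $I$. A continuity argument in the right endpoint therefore removes the assumption on $y$. Finally, $\|\nN(u)\|_{L_t^1L_x^2}\lesssim1$, so \eqref{eq:strichartz} applied to $v$ gives $\|w\|_S\lesssim K^{0.02}$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:tech2}]
By \eqref{eq:absorb} and Lemma~\ref{le:crude}, the functions $G_2$, $G_3$ and $P_{>N}\nN(w)$ are all $O(K^{-0.98})$ in $L_t^1L_x^2$. Together with the bound on $G_1$, this gives the first estimate.

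By \eqref{eq:GN}, we have $\|\nN(w)\|_{\xX_1}\lesssim K^{2.04}$ and $\|G_1\|_{\xX_1}\lesssim K^{-0.48}K^{1.53}$. Since $\|\nN(w)\|_{L_t^1L_x^2}\le1$,
\[
\int_I\|G\|_2\|\nN(w)\|_2\dd t\lesssim K^{1.05}+K^{-0.98}K^{2.04}\lesssim K^{1.06}.\qedhere
\]
\end{proof}

We record a consequence of \eqref{eq:tech1}. If $4\le\mu\le K^{10}$ and $\psi$ has spectrum in $|\xi|\ge\mu$, then
\begin{equation}\label{eq:w_bilinear}
\|(P_{\le\mu/4}w)\,\psi\|_{L_{t,x}^2}\lesssim K^{0.02}K^{(d-1)/2}\mu^{-1/2}\|\psi\|_S .
\end{equation}
For $d=1$, this is \eqref{eq:bilinear} with Remark~\ref{rmk:S}. For $d=2$, we apply the same estimate to the dyadic pieces of $w$. The piece at frequency $\lambda\ge1$ has $S$ norm $O(K^{0.02}\min(1,K/\lambda))$, and $\sum_\lambda\lambda^{1/2}\min(1,K/\lambda)\lesssim K^{1/2}$.

\subsection{The high frequencies of $v$}

\begin{lem}\label{le:high}
We have $N\|G_3\|_{S'}+N\|P_{>N}\nN(w)\|_{S'}\lesssim K^{0.13}$.
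\end{lem}

\begin{proof}
Let $a=P_{\le N/16}w$, $b=w-a$ and $g=a+h_{N/32}$. Both $a$ and $g$ have spectrum in $|\xi|\le N/16$. By \eqref{eq:tech1} and \eqref{eq:H},
\[
\|b\|_S+\|y\|_S\lesssim K^{-0.98},\qquad\|u-g\|_{\xX_2}\lesssim K^{-0.89},\qquad\|a\|_{\xX_2}+\|g\|_{\xX_2}\lesssim1 .
\]
If $\psi$ has spectrum in $|\xi|\ge N/4$, then
\begin{equation}\label{eq:half}
\big\|(|a|+|g|)^{(p-1)/2}\psi\big\|_{L_{t,x}^2}\lesssim K^{-0.46}\|\psi\|_S .
\end{equation}
This follows from $|g|\le|a|+H$, \eqref{eq:H} and \eqref{eq:w_bilinear} with $\mu=N/4$. For $d=1$ we also use $\|a\|_\infty^2\lesssim\|a\|_2\|\nabla a\|_2\lesssim K^{1.04}$.

We have the pointwise bound
\[
|G_3-\nN'(g)y|\lesssim\big(|g|+|u-g|+|y|\big)^{p-2}\big(|u-g|+|y|\big)|y|,
\]
whose right hand side is $O(K^{-0.89}K^{-0.98})$ in $L_t^1L_x^2$. The function $\nN'(g)y$ has spectrum in $|\xi|\ge3N/4$. When it is paired with a test function $\psi$, we may thus replace $\psi$ by $P_{>N/4}\psi$. Cauchy--Schwarz and two applications of \eqref{eq:half} give $\|\nN'(g)y\|_{S'}\lesssim K^{-0.92}K^{-0.98}$. Hence $N\|G_3\|_{S'}\lesssim K^{0.13}$.

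In the same way, $\nN(w)-\nN(a)-\nN'(a)b$ is $O(K^{-1.96})$ in $L_t^1L_x^2$. By the location of the spectra,
\[
P_{>N}\nN(a)=0,\qquad P_{>N}\big(\nN'(a)b\big)=P_{>N}\big(\nN'(a)P_{>N/4}b\big).
\]
The last function is $O(K^{-0.92}K^{-0.98})$ in $S'$, again by \eqref{eq:half}.
\end{proof}

\subsection{The term linear in $h$}

\begin{lem}\label{le:linear}
We have $\|G_1\|_{S'}\lesssim K^{-0.84}$ and $\|\dD G_1\|_{S'}\lesssim K^{0.18}$.
\end{lem}

\begin{proof}
By \eqref{eq:G1k}, the frequencies $k>K^{10}$ contribute $O(K^{-4.8})$ to the first norm and $O(K^{-2.8})$ to the second. We claim that for $2K\le k\le K^{10}$,
\begin{equation}\label{eq:claim}
\begin{split}
\|G_{1,k}\|_{S'}&\lesssim K^{0.14}k^{-0.98},\\
\|\nabla G_{1,k}\|_{S'}&\lesssim K^{0.14}k^{0.02}+K^{0.64}k^{-0.48}.
\end{split}
\end{equation}
Summing as in Lemma~\ref{le:crude} then proves the lemma, because $N^{0.02}=K^{0.04}$.

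Let $g$ denote either $z_k$ or $k^{-1}\partial_jz_k$. By Bernstein's inequality, $g$ satisfies the same bounds \eqref{eq:good1} and \eqref{eq:good2} as $z_k$, up to a constant. Let $F_k$ be the sum of the terms of $\partial_jG_{1,k}$ in which the derivative falls on $w$ or $\bar w$. Then \eqref{eq:claim} follows from
\begin{equation}\label{eq:claim2}
\|\nN'(w)g\|_{S'}\lesssim K^{0.14}k^{-0.98},\qquad\|F_k\|_{S'}\lesssim K^{0.64}k^{-0.48}.
\end{equation}
Fix a test function with $\|\psi\|_S\le1$.

\medskip\noindent\textit{Case 1: $d=1$.} Here $\nN'(w)g=3|w|^4g+2|w|^2w^2\bar g$. The pairing of each term with $\psi$ has the form \eqref{eq:five}, up to complex conjugation, and the same holds for $F_k$. We apply Lemma~\ref{le:five} and Remark~\ref{rmk:S} with $\zeta=Ck^{-0.98}$. By \eqref{eq:tech1},
\[
\|\nN'(w)g\|_{S'}\lesssim K^{0.08}k^{-0.98}\log K,\qquad\|F_k\|_{S'}\lesssim K^{1.08}k^{-0.98}\log K .
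\]
These bounds imply \eqref{eq:claim2}, since $k\ge K$.

\medskip\noindent\textit{Case 2: $d=2$.} Let $a=P_{\le k/16}w$ and $b=w-a$. The spectrum of $\nN'(a)g$ lies in $|\xi|\ge3k/8$. By \eqref{eq:w_bilinear} with $\mu=k/4$,
\begin{align*}
\Big|\int_I\scal{\nN'(a)g,\psi}\dd t\Big|&\lesssim\|g\|_{L_{t,x}^\infty}\|a\|_{L_{t,x}^2}\|aP_{>k/4}\psi\|_{L_{t,x}^2}\\
&\lesssim k^{-0.48}\cdot K^{-0.38}\cdot K^{0.52}k^{-1/2}=K^{0.14}k^{-0.98}.
\end{align*}
Next, $k\|b\|_{L_{t,x}^2}\lesssim\|\nabla w\|_{L_{t,x}^2}\lesssim K^{0.62}$. Since $S$ controls $L_{t,x}^4$, the pairing of $\nN'(w)g-\nN'(a)g$ with $\psi$ is bounded by a constant times
\[
\|g\|_{L_{t,x}^\infty}\|b\|_{L_{t,x}^2}\big(\|w\|_{L_{t,x}^4}+\|a\|_{L_{t,x}^4}\big)\|\psi\|_{L_{t,x}^4}\lesssim K^{0.64}k^{-1.48}\le K^{0.14}k^{-0.98}.
\]
The same use of H\"older's inequality, with $\nabla w$ in place of $b$, gives $\|F_k\|_{S'}\lesssim K^{0.64}k^{-0.48}$.
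\end{proof}

\subsection{Concluding the proof}

Only \eqref{eq:tech3} remains. Its first estimate follows from Lemma~\ref{le:linear}, because $G_2$ and $G_3$ are $O(K^{-0.98})$ in $L_t^1L_x^2$. For the second, we write $P_{>N}\nN(u)=P_{>N}G+P_{>N}\nN(w)$ and use \eqref{eq:D}. Lemmas~\ref{le:crude}, \ref{le:high} and~\ref{le:linear}, with $Y\lesssim K^{1.02}$, give
\[
\|\dD G\|_{S'}+N\|P_{>N}\nN(w)\|_{S'}\lesssim K^{0.18}+K^{0.17}+K^{0.13}.
\]
This proves Proposition~\ref{pr:tech}, and with it Proposition~\ref{pr:key}.\qed

\section{Proof of Theorem~\ref{th:main}}\label{sec:thm}

\subsection{Proof of global existence and the bound~(\ref{eq:main_bound})}

Letting $K\to\infty$ in Proposition~\ref{pr:key} shows that $T^*>T$ almost surely. As $T$ is arbitrary, $u=v+z$ is a global adapted solution. If $\tilde u$ is another solution with paths in $\xX_2$, then $\nN(\tilde u)\in L_t^1L_x^2$. Hence $\tilde u-z$ is a solution in the class of Lemma~\ref{le:local}, and $\tilde u=u$.

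Let $K_0$ be the smallest dyadic number with $K_0\ge(1+\|u_0\|_{H^{1/2}})^{100}$. Proposition~\ref{pr:key} with $A=\rho+1$ gives
\[
\EE\|v\|_{\xX(0,T)}^\rho\le K_0^\rho+C\sum_{K\ge K_0}(2K)^\rho K^{-\rho-1}\lesssim K_0^\rho,
\]
which is \eqref{eq:main_bound}.

\subsection{Proof of the convergence~(\ref{eq:main_conv})}

Applying \eqref{eq:z_X2} to $\Phi^{(n)}-\Phi$, we see that $z^{(n)}\to z$ in $L_\omega^\rho\xX_2(0,T)$. Every subsequence thus has a further subsequence along which this convergence holds almost surely. Since $T^*>T$, Lemma~\ref{le:local} gives $u^{(n)}-z^{(n)}\to u-z$ in $\xX(0,T)$ almost surely along that subsequence. The whole sequence therefore converges in probability.

By \eqref{eq:main_bound}, the sequence $u^{(n)}-z^{(n)}$ is bounded in $L_\omega^{2\rho}\xX(0,T)$. The convergence consequently holds in $L_\omega^\rho\xX(0,T)$. Adding back $z^{(n)}-z$ gives \eqref{eq:main_conv}.\qed

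\end{document}
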